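\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}[1]{\mathbf 1\{#1\}}
\newcommand{\tS}{\tilde S}
\newcommand{\RR}{\mathcal R}
\newcommand{\uu}{\langle u\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

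\title{Optimal-order bounds with Gaussian weights on the rate of convergence to normality for multivariate and nonsmooth maximum likelihood estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real parameter and a thrice differentiable log-likelihood, Pinelis bounded the error of the normal approximation to the distribution function of the maximum likelihood estimator (MLE) by $Cn^{-1/2}z^{-3}$, for $z=O(\sqrt n)$. Here the weight $z^{-3}$ is improved to $e^{-cz^2}$. Under global conditions of the kind used by Pinelis, the restriction on $z$ is also removed, the bound becoming $Cn^{-1/2}(1+z^2/n)^{-cn}$ for large $n$. This is best possible up to the constants. The bounds hold in any fixed dimension for all convex sets, with $z$ the distance from the origin to the boundary of the set. The log-likelihood need not be concave, and the score may be discontinuous: a third moment and a Lipschitz condition in the mean are enough. For general $M$-estimators, including regression quantiles, we obtain the rate $n^{-1/2}$ with the weight $(1+z)^{-3}$ and no logarithmic factor. The proof compares the estimator with a signed count of the zeros of a smoothed score.

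\medskip\noindent
\textbf{AMS subject classifications:} 62F10, 62F12, 60F05, 60E15.

\noindent
\textbf{Keywords:} maximum likelihood estimators, $M$-estimators, nonuniform Berry--Esseen bounds, convex sets, Kac--Rice formula, topological degree.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

In 1968, Kiefer \cite{kiefer} asked for a result that would do for the maximum likelihood estimator (MLE) what the Berry--Esseen theorem does for the sample mean. Uniform bounds were soon found by Michel and Pfanzagl \cite{MP}. Pfanzagl brought them to the optimal order $n^{-1/2}$ for real \cite{Pf71} and vector \cite{Pf73} parameters.

The first general nonuniform bound is due to Pinelis \cite{Pin}. Let $\theta_0$ be a real parameter, $I$ the Fisher information at $\theta_0$, and $\mathcal N$ a standard normal random variable. Using the bounds for the delta method from \cite{PM}, he proved that
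\begin{equation}\label{eq:pin}
\big|\P\big(\sqrt{nI}\,(\hat\theta-\theta_0)\le z\big)-\P(\mathcal N\le z)\big|\le\frac{C_b}{(1+z)^3\sqrt n},\qquad 0<z\le b\sqrt n,
\end{equation}
for each $b>0$. His assumptions include third moments for three derivatives of the log-likelihood, the last one taken with a local supremum.

For less smooth problems, the rate $n^{-1/2}$ is known in dimension one under convexity conditions \cite{BBG}. In higher dimensions, Shao and Zhang \cite{SZ} obtained it uniformly over convex sets, under a Lipschitz condition on the Hessian and with moments of orders $4$ and $9$. For scores that are only Lipschitz, they obtained $n^{-1/2+1/(2p-2)}$ with $p$ moments and $n^{-1/2}\ln n$ with exponential moments. Their general inequality was recently sharpened in \cite{CYZ}. Such inequalities contain the size of the error made by linearizing the estimator, which is typically of order $n^{-1/4}$ when the score has jumps. For regression quantiles, special methods get past this barrier under smoothness or Cram\'er-type conditions on the design. See \cite{DHY} for random designs, and Portnoy \cite{Por} for a density approximation with relative error $O(n^{-1/2}\ln^{3/2}n)$ for bounded fixed designs.

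In this paper we improve the weight, the range, the dimension and the hypotheses in \eqref{eq:pin}. Let $\theta_0\in\R^d$ and $\Phi:=N(0,I^{-1})$. Under global conditions which for $d=1$ are those of \cite[Section~6.2]{Pin}, we show that
\begin{equation}\label{eq:intro}
\big|\P\big(\sqrt n\,(\hat\theta-\theta_0)\in A\big)-\Phi(A)\big|\le\frac C{\sqrt n}\Big(1+\frac{z^2}n\Big)^{-cn},\qquad z:=\dist(0,\partial A),
\end{equation}
for all large $n$ and all convex sets $A$. For $z=O(\sqrt n)$ the weight is Gaussian. Locally, we need only a third moment of the envelope of the score, bounded for $\theta$ near $\theta_0$, and a Lipschitz condition in the mean that allows jumps.

Gaussian bounds on the \emph{tails} of the MLE are classical \cite{IH}; see also \cite{BD}. Interpolating between such a bound and \eqref{eq:pin} loses a power of $n$, however, and does not give \eqref{eq:intro}.

The main idea is to avoid linearizing the estimator. We smooth the score at the scale $1/n$ in $\theta$ and count its approximate zeros \emph{with signs}. This gives a random signed measure that is concentrated near the estimator, and whose total mass is essentially a topological degree, equal to $1$. The mean density of this measure differs from the normal density by a small term and a divergence term. The latter need not be small pointwise, but its integral over a convex set is $O(n^{-1/2})$. Formulas of Kac--Rice type for densities of $M$-estimators go back to Skovgaard \cite{Sk} and Almudevar, Field and Robinson \cite{AFR}. The advantage of signed counts is familiar from the theory of random fields \cite{AT}.

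The conditions are stated in Section~\ref{setting}. The score is truncated and smoothed in Section~\ref{smoothing}, and a local limit theorem for it is proved in Section~\ref{llt}. The signed count is analyzed in Section~\ref{count}. Large deviations of the MLE are bounded in Section~\ref{remainder}. The main results, Theorems~\ref{th:main} and~\ref{th:M}, are assembled in Section~\ref{concl}, where their sharpness is also discussed. Appendix~\ref{append} verifies sufficient conditions for our hypotheses; in particular, those of \cite{Pin} are sufficient.

\section{General setting}\label{setting}

Let $(p_\theta)_{\theta\in\Theta}$, $\Theta\subseteq\R^d$, be probability densities with respect to a $\sigma$-finite measure $\mu$ on a space $\mathcal X$. Under $\P_\theta$, the observations $X,X_1,X_2,\dots$ are i.i.d.\ with density $p_\theta$. We write $\P,\E$ for $\P_{\theta_0},\E_{\theta_0}$, and put $\ell_x(\theta):=\ln p_\theta(x)$. Closed balls are denoted by $B(u,r)$, and $B_r:=B(0,r)$. We suppose that $U:=B(\theta_0,\de)$ lies in the interior $\Theta^\circ$ for some $\de>0$.

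Following \cite{Pin}, by an MLE $\hat\theta$ we mean any limit, possibly infinite, of a sequence in $\Theta$ along which $\prod_{i\le n}p_\theta(X_i)$ tends to its supremum. Let
\[
T:=\sqrt n\,(\hat\theta-\theta_0).
\]
An infinite $T$ is assigned to the complement of every convex set. Estimators and suprema are assumed to be measurable. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the model, $\theta_0$ and $d$, but not on $n$ or on the convex set.

Our local conditions are as follows.
\begin{enumerate}[(I)]
\item The set $\{x\colon p_\theta(x)>0\}$ does not depend on $\theta\in U$. For $x$ in this set there are a jointly measurable \emph{score} $\psi_x(\theta)\in\R^d$ and a measurable \emph{envelope} $F(x)\in[1,\infty)$ such that, for all $\theta,\tau\in U$,
\[
|\psi_x(\theta)|\le F(x),\qquad
\ell_x(\tau)-\ell_x(\theta)=\int_0^1\psi_x\big(\theta+s(\tau-\theta)\big)\cdot(\tau-\theta)\dd s.
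\]
\end{enumerate}
Put
\[
\om_x(\theta,h):=\sup\{|\psi_x(\tau)-\psi_x(\theta)|\colon\tau\in U,\ |\tau-\theta|\le h\},\qquad
g_r(x):=\max_{|\theta-\theta_0|\le r}\ell_x(\theta)-\ell_x(\theta_0).
\]
When the argument $x$ is omitted, it is understood to be $X$.
\begin{enumerate}[(I)]\setcounter{enumi}{1}
\item There is a nonincreasing integrable function $G\colon[0,\infty)\to[0,\infty)$ such that
\[
\E\om(\theta,h)\ii{F>t}\le h\,G(t)\qquad(\theta\in U,\ h>0,\ t\ge0).
\]
\item $\E F^3<\infty$, the matrix $I:=\E\psi(\theta_0)\psi(\theta_0)^\top$ is nonsingular, and
\[
\E\psi(\theta)=-I(\theta-\theta_0)+O(|\theta-\theta_0|^2).
\]
\item $\P(g_r\ge s)\le Cr^3e^{-cs}$ for all $s\ge1$ and $0<r\le\de/2$.
\end{enumerate}
The last two conditions seldom need a separate check, by the following fact proved in Appendix~\ref{append}.

\begin{proposition}\label{prop:suff}\
\begin{enumerate}[\rm(a)]
\item Suppose that {\rm(I)} and {\rm(II)} hold, $I$ is nonsingular, and
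\begin{equation}\label{eq:third}
\sup_{\theta\in U}\E_\theta F^3<\infty.
\end{equation}
Then {\rm(III)} and {\rm(IV)} hold.
\item If {\rm(I)} holds and $\E F^q<\infty$ for some $q>3$, then {\rm(IV)} holds.
\item The regularity conditions of \cite[Section~2]{Pin} imply {\rm(I)--(IV)}.
\end{enumerate}
\end{proposition}

We shall treat $M$-estimators at the same time. For them, $\ell_x(\theta)$ is an arbitrary criterion function, and the first sentence of (I) is dropped. The estimator $\hat\theta$ is only required to be a \emph{local} maximizer of $\sum_i\ell_{X_i}$ whenever it lies in $U^\circ$. Condition (III) is replaced by
\begin{enumerate}
\item[(III$'$)] $\E F^3<\infty$, the matrix $\Sigma:=\E\psi(\theta_0)\psi(\theta_0)^\top$ is nonsingular, and $\E\psi(\theta)=-V(\theta-\theta_0)+O(|\theta-\theta_0|^2)$ for a symmetric positive definite matrix $V$.
\end{enumerate}
The limit law is $\Phi:=N(0,V^{-1}\Sigma V^{-1})$, with density $\phi$. For the MLE, $V=\Sigma=I$.

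\begin{example}\label{ex}
(a) If $\psi_x$ is Lipschitz on $U$ with constant $L(x)$, and $\E FL<\infty$, then (II) holds with $G(t)=\E L\ii{F>t}$. When $\E F^3<\infty$, it is enough that $\E L^{3/2}<\infty$.

(b) Let $p_\theta(x)=p(x-\theta)$ on $\R$, where $\ln p$ is the integral of a function with finite total variation $v$. Then $F$ can be taken constant, and $\E\om(\theta,h)\le2hv\sup p$. So (I)--(IV) hold, by Proposition~\ref{prop:suff}(a). For $p(x)=\frac12(1+|x|)^{-2}$, for instance, the log-likelihood is neither differentiable nor concave.

(c) In regression at the quantile level $\alpha\in(0,1)$, one has $X=(Y,\zeta)\in\R\times\R^d$ and $\psi(\theta)=\zeta\,(\alpha-\ii{Y<\zeta\cdot\theta})$. Suppose that $\E|\zeta|^3<\infty$. Suppose also that, given $\zeta$, the error $Y-\zeta\cdot\theta_0$ has $\alpha$-quantile $0$ and a density $q_\zeta$ that is bounded and Lipschitz uniformly in $\zeta$, and that $V=\E q_\zeta(0)\zeta\zeta^\top$ is nonsingular. Take $F=1+|\zeta|$. Since $\om(\theta,h)\le|\zeta|\ii{|Y-\zeta\cdot\theta|\le h|\zeta|}$, conditions (I), (II) and (III$'$) hold, with $G(t)=C\E|\zeta|^2\ii{F>t}$. The design may be discrete.
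\end{example}

Throughout, $M$ and $N$ run over the dyadic integers $1,2,4,\dots$. By (II), $\sum_MMG(M/2)<\infty$. Integrating (II) in $t$, and splitting according to the events $\{M/2<F\le M\}$, we get respectively
\begin{equation}\label{eq:osc}
\E F\om(\theta,h)\le Ch,\qquad\E\om(\theta,hF)\le Ch.
\end{equation}

A nonsingular affine change of the parameter preserves our conditions, with other constants, and changes distances by bounded factors. So in the proofs we take
\[
\theta_0=0,\qquad V=\text{the identity matrix},\qquad\Phi=N(0,\Sigma),\qquad\vp:=n^{-1/2}.
\]
Sections~\ref{smoothing}--\ref{count} use only (I), (II) and (III$'$), and there $n$ is assumed to be large enough.

\section{Localization, truncation and smoothing of the score}\label{smoothing}

Let
\[
\Lambda(u):=\sum_{i=1}^n\big(\ell_{X_i}(\vp u)-\ell_{X_i}(0)\big),\qquad S(u):=\vp\sum_{i=1}^n\psi_{X_i}(\vp u).
\]
If $v_0$ is an interior local maximizer of $\Lambda$, then $S(v_0)$ need not vanish. As a substitute, for every $u\in\R^d$,
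\begin{equation}\label{eq:locmax}
\limsup_{v\to v_0}|S(v)+v-u|\ge|v_0-u|.
\end{equation}
Indeed, by (I), the segment from $v_0$ to $u$ contains points $v$ arbitrarily close to $v_0$ with $S(v)\cdot(u-v_0)\le0$.

Put $\eta:=1/(4+4G(0))$. Given a ball $B(u,2r)$, choose in it an $\eta r$-net $v_1,\dots,v_{k_0}$, with $k_0$ depending only on $\eta$ and $d$. Let $H_k:=\vp\sum_i\om_{X_i}(\vp v_k,\vp\eta r)$. Since $\E H_k\le G(0)\eta r$,
\begin{equation}\label{eq:net}
\sup_{v\in B(u,2r)}|S(v)+v-u|\le\frac r4+\max_k\big(|S(v_k)+v_k-u|+H_k-\E H_k\big).
\end{equation}

\begin{lemma}\label{lem:tail}
If $\de_0\in(0,\de/4)$ is small enough, then for $1\le r\le\de_0\sqrt n$
\[
\P\Big(\sup_{|v|\le2r}|S(v)+v|\ge r\Big)+\P\big(r\le|T|\le\de_0\sqrt n\big)\le C\big(\vp r^{-3}+e^{-cr^2}\big).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:net} with $u=0$. By (III$'$), $|\E S(v_k)+v_k|\le C\vp r^2\le r/4$. So on the first event, one of the quantities $|S(v_k)-\E S(v_k)|$ and $H_k-\E H_k$ is at least $r/4$. Before centering, the summands in these sums are bounded by $2\vp F(X_i)$. Now apply the Fuk--Nagaev inequality \cite{FN}: for i.i.d.\ centered $Y_i$,
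\[
\P\Big(\Big|\sum_{i\le n}Y_i\Big|\ge x\Big)\le Cnx^{-3}\E|Y_1|^3+2\exp\{-cx^2/(n\E Y_1^2)\}.
\]
This bounds the first probability. By \eqref{eq:locmax}, the first event contains $\{r\le|T|<2r\}$. Summing over $r,2r,4r,\dots$ bounds the second probability.
\end{proof}

Until the end of Section~\ref{count}, let
\[
1\le z\le\ln n,\qquad R:=\ln^2n.
\]
Constants do not depend on $z$. Call an observation $x$ \emph{large} if $F(x)>\sqrt n/z$, and let $\chi(x)$ be the indicator that $x$ is not large. Then
\begin{equation}\label{eq:large}
n\P(X\text{ is large})\le C\vp z^3.
\end{equation}
Define $\Lambda^*$ and $S^*$ by deleting the large observations from $\Lambda$ and $S$. Thus $S^*=\sum_i\xi^*_{X_i}$ with $\xi^*_x(u):=\vp\chi(x)\psi_x(\vp u)$. Relations \eqref{eq:locmax} and \eqref{eq:net} hold for $\Lambda^*$ and $S^*$, with the large observations deleted from $H_k$ as well.

Next we smooth each summand at a scale proportional to its own envelope. Fix a $C^\infty$ probability density $\varrho$ supported in $B_1$, and put
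\[
\xi_x(u):=\int\xi^*_x\big(u+\vp F(x)v\big)\varrho(v)\dd v,\qquad
\tS(u):=\sum_{i=1}^n\xi_{X_i}(u),\qquad\Delta_x(u):=\|\xi_x'(u)\|.
\]
Here the prime denotes the Jacobian matrix, $\|\cdot\|$ is the operator norm, and $\xi_x:=0$ for large $x$. Note that $\vp F\le1$ when $\chi=1$. For $|u|\le2R$, the definitions give
\begin{equation}\label{eq:xi}
|\xi|\le\min(\vp F,1/z),\qquad|\xi-\xi^*|\le\vp\,\om(\vp u,\vp^2F),\qquad\Delta\le C\om(\vp u,\vp^2F)/F.
\end{equation}
By \eqref{eq:osc} and the inequality $\om\le2F$, it follows that
\begin{equation}\label{eq:Delta}
\Delta\le C,\qquad n\E F\Delta\le C.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
|\E S^*(u)+u|+|\E\tS(u)+u|+\|n\E\xi(u)\xi(u)^\top-\Sigma\|\le C\vp(z+|u|)^2.
\end{equation}
To see this, start from $\E S(u)=-u+O(\vp|u|^2)$. Truncation changes the mean by at most $\sqrt n\E F(1-\chi)\le C\vp z^2$. Smoothing changes it by at most $n\vp\E\om(\vp u,\vp^2F)\le C\vp$. The third term in \eqref{eq:mean} is at most $\E F^2(1-\chi)+2\E F\om\big(0,\vp(|u|+1)\big)\le C\vp(z+|u|)$.

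Let $W:=S^*(0)$. By \eqref{eq:mean} and Bernstein's inequality,
\begin{equation}\label{eq:W}
\P(|W|>x)\le C\exp\{-c\min(x^2,zx)\},\qquad x>0.
\end{equation}
The same is true if one summand is left out of $W$.

\begin{lemma}\label{lem:good}
For a suitable constant $r_0\ge1$, the event
\[
\Omega_0:=\Big\{|W|\le\frac R4,\quad\sup_{u\in B_R}|S^*(u)+u-W|\le r_0,\quad\sup_{u\in B_R}|\tS(u)+u-W|\le r_0\Big\}
\]
has probability at least $1-C\vp^{3d+3}$.
\end{lemma}

\begin{proof}
The condition on $W$ is covered by \eqref{eq:W}. Take a $1$-net in $B_R$ with at most $CR^d$ points. If $v$ is a point of the net and $|u-v|\le1$, then both $S^*(u)$ and $\tS(u)$ are within
\[
H_v:=\vp\sum_i\chi(X_i)\om_{X_i}(\vp v,2\vp)
\]
of $S^*(v)$. We have $\E H_v\le2G(0)$ and $|\E(S^*(v)-W)+v|\le1$.

Let $Y$ be $H_v$ or a coordinate of $S^*(v)-W$. Its summands are bounded by $2$, and its variance is at most $C\vp R$, by \eqref{eq:osc}. Bennett's inequality \cite{Ben} gives
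\[
\P(|Y-\E Y|\ge x)\le2\Big(\frac{e\operatorname{Var}Y}{4x}\Big)^{x/4}\le2(C\vp R)^{x/4},\qquad x\ge1.
\]
It remains to take a large constant $x$ and sum over the net.
\end{proof}

On $\Omega_0$ we have
\begin{equation}\label{eq:quad}
\Lambda^*(u)\le(|W|+r_0)|u|-|u|^2/2,\qquad u\in B_R,
\end{equation}
so the maximum of $\Lambda^*$ over $B_R$ is attained only in the interior. Let $T^*$ be any random point of $B_R$ which on $\Omega_0$ is an interior local maximizer of $\Lambda^*$. By \eqref{eq:locmax} with $u=W$,
\begin{equation}\label{eq:T*}
|T^*-W|\le r_0\quad\text{on }\Omega_0.
\end{equation}

\section{A weighted local limit theorem for the smoothed score}\label{llt}

Put
\[
r_1:=2r_0+1,\qquad\RR:=\{u\colon z-r_1\le|u|\le R\},\qquad\uu:=1+|u|.
\]
On $\RR$ we have $z\le C\uu$ and $z^2\le2z|u|+4r_1^2$. Fix $u\in\RR$, write $\xi=\xi(u)$, and let $f(t):=\E e^{\mathrm it\cdot\xi}$ for $t\in\mathbb C^d$. By \eqref{eq:mean}, $n\operatorname{Cov}\xi\to\Sigma$ uniformly in $u$ and $z$. Also, $\E|\xi|^3\le C\vp^3$. So Taylor's formula for $|f|^2$ gives a constant $c_0>0$ such that
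\begin{equation}\label{eq:cf}
|f(t)|\le e^{-c|t|^2/n}\qquad(t\in\R^d,\ |t|\le c_0\sqrt n).
\end{equation}

Call $\kappa$ a \emph{kernel} if it is an even nonnegative Schwartz function on $\R^d$ whose Fourier transform $\hat\kappa$ is supported in $B_{c_0}$. One obtains kernels by squaring real even Schwartz functions with Fourier transform supported in $B_{c_0/2}$. If $\kappa$ is a kernel, then so is $|y|^2\kappa(y)$. Put $\kappa_\vp(y):=\vp^{-d}\kappa(y/\vp)$.

Let $y_1,\dots,y_k$ be bounded measurable real functions on $\mathcal X$, and let $Y_j:=\sum_iy_j(X_i)$. For $K\subseteq\{1,\dots,k\}$, put
\[
y_K:=\prod_{j\in K}y_j,\qquad\beta_K:=n|\E y_K|+n\E|\xi||y_K|.
\]
Below, $\pi$ runs over the partitions of $\{1,\dots,k\}$, and $|\pi|$ is the number of blocks. Grouping equal indices in the product of the sums, we get
\begin{equation}\label{eq:part}
\E Y_1\cdots Y_k=\sum_\pi q_\pi\prod_{K\in\pi}n\E y_K,\qquad q_\pi:=\prod_{j<|\pi|}\Big(1-\frac jn\Big)\in[0,1].
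\end{equation}

\begin{lemma}\label{lem:llt}
There is a constant $c_1>0$ such that the following holds with $w(u):=e^{-c_1z|u|}+\vp$. For any kernel $\kappa$ and all $u\in\RR$,
\begin{equation}\label{eq:llt1}
\big|\E\kappa_\vp(\tS(u))Y_1\cdots Y_k\big|\le Cw(u)\sum_\pi\prod_{K\in\pi}\beta_K.
\end{equation}
If $\int\kappa=1$ and $|y_j|\le\Delta(u)$ for all $j$, then
\begin{equation}\label{eq:llt2}
\big|\E\kappa_\vp(\tS(u))Y_1\cdots Y_k-\phi(u)\E Y_1\cdots Y_k\big|\le C\vp w(u).
\end{equation}
Here $C$ may depend on $k$ and $\kappa$, but not on the $y_j$.
\end{lemma}

\begin{proof}
Let $a$ be an entire function with $|a(t)|\le\alpha(1+|t|)^k$ for $|\operatorname{Im}t|\le z$. For $0\le m\le k$, put
\[
\mathcal I_m(a):=(2\pi)^{-d}\int_{\R^d}\hat\kappa(\vp t)f(t)^{n-m}a(t)\dd t.
\]
We first show that
\begin{equation}\label{eq:I}
|\mathcal I_m(a)|\le C\alpha w(u),\qquad|\mathcal I_m(1)-\hat\kappa(0)\phi(u)|\le C\vp w(u).
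\end{equation}
Choose orthonormal coordinates in which $u=(|u|,0,\dots,0)$. Since $\kappa$ is even, $\hat\kappa(\vp t)=\hat\kappa(0)+O(\vp^2|t|^2)$. By \eqref{eq:cf}, we may therefore restrict the integral to $Q:=[-R,R]^d$ and replace $\hat\kappa(\vp t)$ by $\hat\kappa(0)$, with an error of at most $C\alpha\vp^2$.

If $|\operatorname{Im}t|\le z$, then $|\operatorname{Im}t\cdot\xi|\le1$. So Taylor's formula and \eqref{eq:mean} give, for $\operatorname{Re}t\in Q$ and $|\operatorname{Im}t|\le z$,
\[
f(t)^{n-m}=f_0(t)\Big(1+O\big(\vp\uu^2(1+|t|)^3\big)\Big),\qquad f_0(t):=\exp\{-\mathrm it\cdot u-t^\top\Sigma t/2\}.
\]
The error term tends to $0$ uniformly, because $R$ is a power of $\ln n$.

Now move the contour in the variable $t_1$ to $\operatorname{Im}t_1=-\sigma z$, where $\sigma\in(0,1)$ is a small constant. On the two vertical pieces, $|f_0|\le e^{-cR^2+Cz^2}$, so they contribute at most $C\alpha\vp^2$. On the shifted cube,
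\[
|f_0(t)|\le\exp\{-\sigma z|u|+C\sigma^2z^2-c|\operatorname{Re}t|^2\}\le C\exp\{-\sigma z|u|/2-c|\operatorname{Re}t|^2\}.
\]
Powers of $z$ and $\uu$ are absorbed by taking $c_1=\sigma/4$. This proves the first bound in \eqref{eq:I}. For the second, apply the same shift to $f^{n-m}-f_0$, and note that $(2\pi)^{-d}\int_Qf_0=\phi(u)+O(\vp^2)$.

By Fourier inversion and the grouping used in \eqref{eq:part},
\[
\E\kappa_\vp(\tS(u))Y_1\cdots Y_k=\sum_\pi q_\pi\,\mathcal I_{|\pi|}\Big(\prod_{K\in\pi}a_K\Big),\qquad a_K(t):=n\E e^{\mathrm it\cdot\xi}y_K.
\]
For $|\operatorname{Im}t|\le z$ we have $|a_K(t)-n\E y_K|\le e|t|\,n\E|\xi||y_K|$. So \eqref{eq:I} yields \eqref{eq:llt1}.

If $|y_j|\le\Delta$ for all $j$, then $n\E|y_K|\le C$ and $n\E|\xi||y_K|\le C\vp$, by \eqref{eq:xi} and \eqref{eq:Delta}. Hence $\prod_Ka_K(t)=\prod_Kn\E y_K+O\big(\vp(1+|t|)^k\big)$, and \eqref{eq:llt2} follows from \eqref{eq:I} and \eqref{eq:part}.
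\end{proof}

\section{Comparing the estimator with a signed count of zeros}\label{count}

Let $A\subset\R^d$ be a convex Borel set with $\max(1,\dist(0,\partial A))=z$. Let $D$ be the complement of $A$ if $0\in A^\circ$, and $D:=A$ otherwise. Then
\begin{equation}\label{eq:D}
|u|\ge\dist(0,\partial A)\quad\text{for all }u\in D\cup\partial A.
\end{equation}

\begin{proposition}\label{prop:core}
$|\P(T^*\in D)-\Phi(D)|\le C\vp\big(e^{-cz^2}+\sqrt\vp\,\big)$.
\end{proposition}

Fix a kernel $\kappa$ with $\int\kappa=1$, and define the random signed measure
\[
\nu(\mathrm du):=\kappa_\vp(\tS(u))\det\big(-\tS'(u)\big)\ii{|u|\le R}\dd u.
\]
The proposition follows at once from Lemmas~\ref{lem:mean} and~\ref{lem:boundary} below.

Convexity is used through the following observation. For any ball $B$ of radius $\rho$, the set $B\cap\partial A$ lies in the image of the sphere $\partial B$ under the metric projection onto $\bar A$, which is $1$-Lipschitz. Indeed, an outer normal ray from a point of $B\cap\partial A$ meets $\partial B$. Consequently, writing $\partial_sA:=\{u\colon\dist(u,\partial A)\le s\}$, we have
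\begin{equation}\label{eq:geom}
\operatorname{area}(B\cap\partial A)\le C\rho^{d-1},\qquad\vol(B\cap\partial_sA)\le Cs\rho^{d-1}\quad(s>0).
\end{equation}
For the same reason, if $s\le4\rho$, then $B\cap\partial_sA$ is covered by $C(\rho/s)^{d-1}$ balls of radius $s/2$.

We also note that $\RR$ can be covered by unit balls $B$ with bounded overlap, and that for such a cover
\begin{equation}\label{eq:sumw}
\sum_B\ \sup_{u\in B\cap\RR}\uu^4w(u)\le C\big(e^{-cz^2}+\sqrt\vp\,\big).
\end{equation}

\begin{lemma}\label{lem:mean}
$|\E\nu(D)-\Phi(D)|\le C\vp\big(e^{-cz^2}+\sqrt\vp\,\big)$.
\end{lemma}

\begin{proof}
Expand the determinant and apply \eqref{eq:llt2} to each product. On $D\cap B_R\subseteq\RR$, this shows that the density of $\E\nu$ is
\[
\phi(u)\E\det\big(-\tS'(u)\big)+O(\vp w(u)).
\]
In view of \eqref{eq:sumw} and the bound $1-\Phi(B_R)\le C\vp^2$, it remains to estimate
\begin{equation}\label{eq:divterm}
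\int_{D\cap B_R}\phi(u)\big(\E\det(-\tS'(u))-1\big)\dd u.
\end{equation}
Let $h:=-\tS$, with superscripts denoting coordinates. By telescoping,
\begin{multline*}
\mathrm dh^1\wedge\dots\wedge\mathrm dh^d-\mathrm du^1\wedge\dots\wedge\mathrm du^d\\
=\mathrm d\sum_{j=1}^d(-1)^{j-1}(h^j-u^j)\,\mathrm du^1\wedge\dots\wedge\mathrm du^{j-1}\wedge\mathrm dh^{j+1}\wedge\dots\wedge\mathrm dh^d.
\end{multline*}
Thus $\det h'-1=\dv\Gamma$ for a random vector field $\Gamma$. Each coordinate of $\Gamma$ is a signed sum of a bounded number of products. Each product consists of one factor $h^j-u^j$ and at most $d-1$ entries of $h'$.

Write $h^j-u^j=\sum_iy_0(X_i)$ with $y_0:=-\xi^j-u^j/n$. By \eqref{eq:xi}--\eqref{eq:mean}, on $\RR$ we have
\[
n|\E y_0|\le C\vp\uu^2,\qquad n\E|y_0|\Delta\le C\vp.
\]
So in \eqref{eq:part} the block containing $y_0$ contributes $O(\vp\uu^2)$, and every other block contributes $O(1)$. Hence $|\E\Gamma(u)|\le C\vp\uu^2$ on $\RR$.

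For fixed $n$, the derivatives of $\xi_x$ of any given order are bounded uniformly in $x$. Therefore $\E\dv\Gamma=\dv\E\Gamma$. By the divergence theorem on the convex sets $B_R$ and $A\cap B_R$, the absolute value of \eqref{eq:divterm} is at most
\[
\int_{D\cap B_R}|\nabla\phi|\,|\E\Gamma|\dd u+\int_{(B_R\cap\partial A)\cup\partial B_R}\phi\,|\E\Gamma|\dd(\operatorname{area}).
\]
(If $A^\circ$ is empty, then \eqref{eq:divterm} is zero.) By \eqref{eq:D} and \eqref{eq:geom}, this is at most $C\vp e^{-cz^2}$.
\end{proof}

\begin{lemma}\label{lem:boundary}
$\E|\ii{T^*\in D}-\nu(D)|\le C\vp\big(e^{-cz^2}+\sqrt\vp\,\big)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a boundary layer.}
By \eqref{eq:Delta}, $|\det\tS'|\le Cn^d$. So the total variation of $\nu$ never exceeds $CR^d\vp^{-3d}$, and the complement of $\Omega_0$ contributes $O(\vp^2)$. Since $\kappa$ decreases rapidly, we also have $|\nu|(\{|\tS|>1\})\le C\vp^2$.

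On $\Omega_0$, we have $|-\tS(u)-y-u|<R$ whenever $|u|=R$ and $|y|\le1$. Hence the Brouwer degree of $-\tS$ on $B_R$ equals $1$ at every such $y$. At a regular value, the degree is the sum of the signs of the Jacobian over the preimages. So the change-of-variables formula gives
\[
\nu(\{|\tS|\le1\})=\int_{|y|\le1}\kappa_\vp(y)\dd y=1-O(\vp^2).
\]
Therefore, on $\Omega_0$,
\[
|\ii{T^*\in D}-\nu(D)|\le C\vp^2+\int_{|\tS(u)|\le1}|\ii{T^*\in D}-\ii{u\in D}|\ |\nu|(\mathrm du).
\]
If $|\tS(u)|\le1$, then $|u-T^*|\le r_1$, by the definition of $\Omega_0$ and \eqref{eq:T*}. If in addition the integrand is nonzero, then $\dist(u,\partial A)\le|u-T^*|$, and so $u\in\RR$.

For dyadic $N\le r_1/\vp$, define
\[
E_{u,N}:=\Omega_0\cap\{N\vp\le|T^*-u|<2N\vp\},
\]
with the lower restriction dropped when $N=1$. Put
\[
Y:=\sum_i\Delta_{X_i}(u),\qquad e(u,N):=\E\kappa_\vp(\tS(u))\,Y^d\,\mathbf 1_{E_{u,N}}.
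\]
Since $|\det\tS'(u)|\le Y^d$, it suffices to bound
\begin{equation}\label{eq:layer}
\sum_{N\le r_1/\vp}\ \int_{\RR\cap\partial_{2N\vp}A}e(u,N)\dd u.
\end{equation}

\emph{Step 2: a pointwise bound.}
Let
\[
\bar\om:=\chi\,\om\big(\vp u,3\vp^2\max(N,F)\big),\qquad\gamma(u,N):=n\E\min(1,\bar\om/N)^4.
\]
We claim that for $u\in\RR$
\begin{equation}\label{eq:e}
e(u,N)\le C\uu^4w(u)\big(N^{-2}+\gamma(u,N)\big).
\end{equation}
In \eqref{eq:llt1}, any block consisting only of copies of $\Delta$ has $\beta_K\le C$. Thus $e(u,N)\le Cw(u)$. This proves \eqref{eq:e} when $N\le N_0\uu^2$, where $N_0$ is a large constant.

Suppose now that $N>N_0\uu^2$, and put $r:=N\vp$. Applying \eqref{eq:llt1} to the kernel $|y|^2\kappa(y)$, we see that the event $\{|\tS(u)|>r/4\}$ contributes at most $CN^{-2}w(u)$ to $e(u,N)$.

Consider the remaining event $E':=E_{u,N}\cap\{|\tS(u)|\le r/4\}$. Take the net $(v_k)$ from \eqref{eq:net} and put $Z_k:=S^*(v_k)-\tS(u)$. By \eqref{eq:mean},
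\[
|\E Z_k+v_k-u|\le C\vp\uu^2\le r/4.
\]
So \eqref{eq:locmax} and \eqref{eq:net} for $S^*$ show that on $E'$ there is a $k$ with
\[
|Z_k-\E Z_k|+H_k-\E H_k\ge r/4.
\]
Write $H_k/r$ and the coordinates of $Z_k/r$ in the form $\sum_iy(X_i)$. This defines $(d+1)k_0$ functions $y$, each satisfying $|y|\le2\bar\om/N$. On $E'$, at least one of them has $|\sum_i(y(X_i)-\E y)|\ge c_2:=1/(4d+4)$.

Put $\lambda:=\min(1,F/N)$, so that $\lambda\ge1/N$. By \eqref{eq:osc},
\begin{equation}\label{eq:lambda}
n\E\lambda|y|\le\frac{2n}N\Big(\frac1N\E F\om(\vp u,3\vp^2N)+\E\om(\vp u,3\vp^2F)\Big)\le\frac CN.
\end{equation}
Let $\bar y:=y\ii{\bar\om\le N}$ and $y^\circ:=\bar y-\E\bar y$. If $\bar\om>N$, then $\lambda>1/2$. So \eqref{eq:lambda} gives $n\E|y-\bar y|\le C/N\le c_2/2$, provided that $N_0$ is large. Hence
\begin{equation}\label{eq:ind}
\mathbf 1_{E'}\le\sum_i\ii{\bar\om(X_i)>N}+C\sum_y\Big(\sum_iy^\circ(X_i)\Big)^4.
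\end{equation}
Multiply by $\kappa_\vp(\tS(u))Y^d$, take expectations, and use \eqref{eq:llt1}. For the first term in \eqref{eq:ind}, the block containing the indicator has $\beta_K\le Cn\P(\bar\om>N)\le C\gamma(u,N)$.

For the other terms, note that $|\bar y|\le4\lambda$ and $|\xi|\le r_1\lambda$. Also, $|\E\bar y|\le C/n$ by \eqref{eq:lambda}. Using \eqref{eq:lambda}, \eqref{eq:Delta} and $\vp\le r_1/N$, we obtain
\[
n\E(y^\circ)^2+n\E|\xi||y^\circ|+n\E\Delta|y^\circ|\le C/N,\qquad n\E(y^\circ)^4\le C\gamma(u,N).
\]
The function $y^\circ$ is bounded and centered. So every block containing a copy of $y^\circ$ has $\beta_K\le C/N$, and a block containing all four copies has $\beta_K\le C\gamma(u,N)$. In any partition, the four copies either lie in one block or meet at least two blocks. This proves \eqref{eq:e}.

\emph{Step 3: summation.}
By \eqref{eq:sumw}, \eqref{eq:layer} and \eqref{eq:e}, it remains to show that for every unit ball $B$ meeting $\RR$
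\begin{equation}\label{eq:unit}
\sum_{N\le r_1/\vp}\ \int_{B\cap\partial_{2N\vp}A}\big(N^{-2}+\gamma(u,N)\big)\dd u\le C\vp.
\end{equation}
By \eqref{eq:geom}, the domain of integration has volume at most $CN\vp$. This takes care of the term $N^{-2}$. Write $\gamma=\sum_M\gamma_M$, where $\gamma_M$ is the part of the expectation over $\{M/2<F\le M\}$. Because of the factor $\chi$, only $M<2\sqrt n$ can contribute. Fix such an $M$.

If $N\ge M$, then $\bar\om\le2M$ and (II) give
\[
\gamma_M(u,N)\le8nM^3N^{-4}\E\om(\vp u,3\vp^2N)\ii{F>M/2}\le24M^3N^{-3}G(M/2).
\]
These $N$ together contribute at most $C\vp MG(M/2)$ to \eqref{eq:unit}.

For $N<M$, cover $B\cap\partial_{2M\vp}A$ by $C(M\vp)^{1-d}$ balls $Q=B(u_Q,M\vp)$. If $u\in Q$ and $F\le M$, then
\[
\bar\om\le\om_Q:=2\om(\vp u_Q,4\vp^2M),
\]
and $\om_Q$ depends on neither $u$ nor $N$. We have $\sum_NN\min(1,a/N)^4\le Ca$ for all $a\ge0$. So, by \eqref{eq:geom},
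\[
\sum_{N<M}\vol(Q\cap\partial_{2N\vp}A)\min(1,\om_Q/N)^4\le C\vp(M\vp)^{d-1}\om_Q.
\]
By (II), $n\E\om_Q\ii{F>M/2}\le8MG(M/2)$. Summing over $Q$, we see that these $N$ also contribute at most $C\vp MG(M/2)$. Summing over $M$ proves \eqref{eq:unit}.
\end{proof}

\section{Exponentially small bounds on large deviations of the MLE}\label{remainder}

In this section $\hat\theta$ is an MLE and (I)--(III) hold. We use the Hellinger method of \cite{IH}, as does \cite[Section~6]{Pin}. Put
\[
Z(\theta):=\prod_{i=1}^n\frac{p_\theta(X_i)}{p_{\theta_0}(X_i)},\qquad J(\theta):=\int\sqrt{p_\theta p_{\theta_0}}\dd\mu,
\]
so that $\E Z(\theta)^{1/2}=J(\theta)^n$. For nonnegative random variables $H,Y$ and $p>0$, the Markov and H\"older inequalities give
\begin{equation}\label{eq:holder}
\P(H^pY\ge1)\le(\E H)^{p/(p+1)}(\E Y)^{1/(p+1)}.
\end{equation}

\subsection{Local deviations and the log-concave case}

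\begin{proposition}\label{prop:local}
If $\de_0\in(0,\de/4)$ is small enough, then for $n^{-1/2}\le v\le\de_0$
\begin{equation}\label{eq:local}
\P\Big(\max_{v\le|\theta|\le\de_0}Z(\theta)\ge1\Big)\le Cne^{-cnv^2}.
\end{equation}
If, moreover, $\Theta$ is convex and each $\ell_x$ is concave, then $\P(|\hat\theta|\ge\de_0)\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
Let $\theta\to0$ along a sequence with $\theta/|\theta|\to a$. By (I) and (II),
\[
|\theta|^{-1}\Big(\sqrt{p_\theta(X)/p_0(X)}-1\Big)\longrightarrow a\cdot\psi(0)/2\quad\text{in probability}.
\]
By Fatou's lemma, $\liminf|\theta|^{-2}(1-J(\theta))\ge a^\top Ia/8$. Hence $J(\theta)\le1-c|\theta|^2$ for $|\theta|\le2\de_0$, if $\de_0$ is small.

We may assume that $n\ge4$. The function $\ln Z$ is Lipschitz on $U$ with constant $H:=\sum_iF(X_i)\ge n$. If $Z(\theta)\ge1$ and $v\le|\theta|\le\de_0$, then $Z\ge1/e$ on $B(\theta,1/H)$. Therefore
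\[
1\le CH^d\int_{v/2\le|\tau|\le2\de_0}Z(\tau)^{1/2}\dd\tau,
\]
and \eqref{eq:local} follows from \eqref{eq:holder}. In the concave case, $|\hat\theta|\ge\de_0$ implies that the maximum of $Z$ on the sphere of radius $\de_0/2$ is at least $1$. So \eqref{eq:local} applies with $v=\de_0/2$.
\end{proof}

From now on, $\de_0$ is fixed so that both Lemma~\ref{lem:tail} and Proposition~\ref{prop:local} hold.

\subsection{The general case}

Consider the following global conditions.
\begin{enumerate}
\item[(B)] The set $\Theta$ is convex. For some real $m\ge2$ with $m>d$, each function $\theta\mapsto p_\theta(x)^{1/m}$ is continuous on $\Theta$ and weakly differentiable in $\Theta^\circ$, and
\[
\int|\nabla_\theta\,p_\theta^{1/m}|^m\dd\mu\le C(1+|\theta|)^C.
\]
\item[(D)] $J(\theta)\le(1+|\theta-\theta_0|^2)^{-c}$ for all $\theta\in\Theta$.
\end{enumerate}
For $d=1$ and $m=2$, condition (B) is the polynomial bound on the Fisher information assumed in \cite{Pin}. Condition (D) is equivalent to the pair of conditions $(\mathrm D_0)$ and $(\mathrm D_1)$ there. These say that $1-J(\theta)\ge c|\theta-\theta_0|^2$ on bounded sets and that $J$ decays at least like a power at infinity.

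\begin{proposition}\label{prop:global}
Under {\rm(B)} and {\rm(D)}, there is an $n_0$ such that
\[
\P(|\hat\theta|\ge v)\le C(1+v^2)^{-cn}\qquad(n\ge n_0,\ v\ge\de_0).
\]
\end{proposition}

\begin{proof}
Let $\rho\ge\de_0/2$, and put
\[
\Theta_\rho:=\{\tau\in\Theta^\circ\colon\rho/2\le|\tau|\le3\rho\},\qquad h:=Z^{1/m},\qquad H:=1+(1+\rho)\|\nabla h\|_{L^m(\Theta_\rho)}.
\]
By the product rule, Minkowski's inequality and (B), $\E|\nabla h(\tau)|^m\le Cn^m(1+|\tau|)^C$. Hence $\E H\le Cn(1+\rho)^C$.

Suppose that $Z(\theta)\ge1/2$ for some $\theta\in\Theta$ with $\rho\le|\theta|\le2\rho$. For $0<s\le c$, the ball $(1-s)\theta+sU$ lies in $\Theta_\rho$. Let $\bar h(s)$ be the mean of $h$ over this ball. Then $\bar h(0+)\ge1/2$, and $|\bar h'(s)|\le CHs^{-d/m}$ by H\"older's inequality. So $\bar h(s)\ge1/4$ for $s=cH^{-m/(m-d)}$, with $c$ small enough. Since $m\ge2$, Jensen's inequality gives
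\[
1\le CH^{dm/(m-d)}\int_{\Theta_\rho}Z(\tau)^{1/2}\dd\tau.
\]
By \eqref{eq:holder} and (D), this has probability at most $Cn(1+\rho)^C(1+\rho^2/4)^{-cn}$.

If $|\hat\theta|\ge v$, then such a $\theta$ exists for one of the values $\rho=2^jv/2$, $j\ge0$. For large $n$, the sum of the corresponding bounds is at most $C(1+v^2)^{-cn}$, with a smaller $c$.
\end{proof}

\section{Conclusion}\label{concl}

We state the results in the original parametrization. Let $A\subset\R^d$ be any convex Borel set with nonempty boundary, and put
\[
z_A:=\dist(0,\partial A),\qquad
\mathcal E_n(A):=\big|\P\big(\sqrt n\,(\hat\theta-\theta_0)\in A\big)-\Phi(A)\big|.
\]
For a small enough constant $\de_0>0$, the remainder is
\[
\mathrm{Rem}_n(A):=\P\big(|\hat\theta-\theta_0|\ge\max(\de_0,z_A/\sqrt n)\big).
\]

\begin{theorem}\label{th:main}
Let $\hat\theta$ be an MLE and let $\Phi=N(0,I^{-1})$. Suppose that {\rm(I)--(IV)} hold; it is enough to have {\rm(I)}, {\rm(II)}, \eqref{eq:third} and a nonsingular $I$.
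\begin{enumerate}[\rm(a)]
\item For all $n$ and $A$,
\[
\mathcal E_n(A)\le\frac C{\sqrt n}\,e^{-cz_A^2}+\mathrm{Rem}_n(A).
\]
\item Suppose also that either $\Theta$ is convex and each $\ell_x$ is concave, or {\rm(B)} and {\rm(D)} hold. Then for each $b>0$ there are $C_b,c_b>0$ such that for all $n$
\[
\mathcal E_n(A)\le\frac{C_b}{\sqrt n}\,e^{-c_bz_A^2}\qquad\text{whenever }z_A\le b\sqrt n.
\]
Moreover, $\mathcal E_n(A)\le C/\sqrt n$ for all $A$.
\item If {\rm(B)} and {\rm(D)} hold, then there is an $n_0$ such that for all $n\ge n_0$ and all $A$
\[
\mathcal E_n(A)\le\frac C{\sqrt n}\Big(1+\frac{z_A^2}n\Big)^{-cn}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:M}
Let $\hat\theta$ be an $M$-estimator satisfying {\rm(I)}, {\rm(II)} and {\rm(III$'$)}, and let $\Phi=N(0,V^{-1}\Sigma V^{-1})$. Then for all $n$ and $A$
\[
\mathcal E_n(A)\le\frac C{(1+z_A)^3\sqrt n}+\mathrm{Rem}_n(A).
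\]
If $\Theta$ is convex, each $\ell_x$ is concave and $\hat\theta$ is a global maximizer, then $\mathrm{Rem}_n(A)\le C/n^2$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:M}]
We prove the first bounds of the two theorems together, using the normalization of Section~\ref{setting}. Let $z:=\max(1,z_A)$ and take $D$ as in Section~\ref{count}, so that $\mathcal E_n(A)=|\P(T\in D)-\Phi(D)|$.

We may assume that $n$ is large. Indeed, for bounded $n$ the claims are trivial if $z_A\le\de_0\sqrt n$. Otherwise they follow from $\P(T\in D)\le\P(|T|\ge z_A)$ and $\Phi(D)\le Ce^{-cz^2}$.

For the MLE, put $\Psi(z):=e^{-cz^2}$ and $z_n:=C_0\sqrt{\ln n}$, where $C_0$ is large and then $c$ is small. For the $M$-estimator, put $\Psi(z):=z^{-3}$ and $z_n:=\ln n$. By \eqref{eq:local} and Lemma~\ref{lem:tail}, respectively,
\begin{equation}\label{eq:far}
\P(x\le|T|\le\de_0\sqrt n)+\Phi(\{|u|\ge x\})\le C\vp\Psi(x)\qquad(x\ge z_n).
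\end{equation}
If $z>z_n$, then \eqref{eq:D} and \eqref{eq:far} give $\mathcal E_n(A)\le C\vp\Psi(z)+\P(T\in D,\ |\hat\theta|>\de_0)$, as required.

Let $z\le z_n$. Then $\sqrt\vp\le C\Psi(z)$, and the maximum in the definition of $\mathrm{Rem}_n(A)$ equals $\de_0$. Define $T^*:=T$ if $|T|\le R/2$ and no observation is large. Otherwise, let $T^*$ be the lexicographically first maximizer of $\Lambda^*$ on $B_R$. Proposition~\ref{prop:core} applies to this $T^*$. So it remains to bound the probability that exactly one of $T$ and $T^*$ lies in $D$.

By \eqref{eq:far}, $\P(|T|>R/2)\le C\vp\Psi(z)+\mathrm{Rem}_n(A)$. By \eqref{eq:large} and Lemma~\ref{lem:good}, the probability that two observations are large or that $\Omega_0$ fails is at most $C\vp^2z^6\le C\vp\Psi(z)$. By symmetry, it is now enough to show that $n\P(E)\le C\vp\Psi(z)$, where
\[
E:=\Omega_0\cap\{\text{only $X_1$ is large},\ |T|\le R/2,\ \max(|T|,|T^*|)\ge z_A\}.
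\]
For $z\le8r_0$ this follows from \eqref{eq:large}. Let $z>8r_0$, so that $z=z_A$. When $X_1$ is large, $W$ is a sum over $X_2,\dots,X_n$. By independence, \eqref{eq:large} and \eqref{eq:W},
\[
n\P(X_1\text{ is large},\ |W|>z/8)\le C\vp z^3e^{-cz^2}\le C\vp\Psi(z).
\]
On $E\cap\{|W|\le z/8\}$ we have $|T^*|\le z/4$ by \eqref{eq:T*}, and hence $|T|\ge z$. We bound this event separately in the two cases.

For the $M$-estimator, \eqref{eq:locmax} with $u=0$ gives $|T|\le z/4+\vp F(X_1)$. Thus $\vp F(X_1)\ge z/2$, and $n\P(\vp F\ge z/2)\le C\vp z^{-3}$.

For the MLE, $\Lambda(T)\ge0$, whereas $\Lambda^*(T)\le-|T|^2/4$ by \eqref{eq:quad}. Thus
\[
\ell_{X_1}(\vp T)-\ell_{X_1}(0)\ge|T|^2/4.
\]
So $g_{2\rho\vp}(X_1)\ge\rho^2/4$ for one of the values $\rho=2^jz\le R/2$, $j\ge0$. By (IV), $n$ times the probability of this is at most
\[
Cn\sum_\rho(\rho\vp)^3e^{-c\rho^2}\le C\vp\Psi(z).
\]
This proves the first bound in each theorem.

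Parts (b) and (c) of Theorem~\ref{th:main} follow from part (a) and Propositions~\ref{prop:local} and~\ref{prop:global}. For (c), note that $e^{-z^2}\le(1+z^2/n)^{-n}$, and that for $v=\max(\de_0,z_A/\sqrt n)$
\[
(1+v^2)^{-cn}\le(1+\de_0^2)^{-cn/2}(1+z_A^2/n)^{-cn/2}.
\]

Finally, consider a concave $M$-estimation problem with $|\hat\theta|\ge\de_0$, and put $r:=\de_0\sqrt n/2$. The function $\Lambda$ is nondecreasing along the segment from $0$ to $T$. So this segment contains a point $v$ with $r\le|v|\le2r$ and $S(v)\cdot v\ge0$. Then $|S(v)+v|\ge r$. By Lemma~\ref{lem:tail}, this has probability at most $C/n^2$.
\end{proof}

\begin{remark}[Sharpness of the weight]\label{rem:sharp}
Apart from the constants, the bound in Theorem~\ref{th:main}(c) cannot be improved in any zone.

First take the Poisson family with $\Theta=[1/2,\infty)$ and $\theta_0=1$. For an integer $k\ge n$ and $z=(k-n)/\sqrt n$, Stirling's formula gives
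\[
\P(T=z)=e^{-n}n^k/k!\ge ck^{-1/2}e^{-z^2}.
\]
So, for such $z\le b\sqrt n$, one of the half-lines $A=(-\infty,z]$ and $A=(-\infty,z)$ has $\mathcal E_n(A)\ge c_bn^{-1/2}e^{-z^2}$.

Next take the Cauchy location family with $\theta_0=0$. There $\hat\theta\ge\min_iX_i$, so $\P(\hat\theta\ge v)\ge(4v)^{-n}$ for $v\ge1$. The corresponding normal tail is at most $e^{-nv^2/4}$. Hence
\[
\mathcal E_n([z,\infty))\ge\tfrac12(1+z^2/n)^{-n}\qquad\text{for }z\ge4\sqrt n.
\]
Both families satisfy (I)--(IV), (B) and (D). In particular, a Gaussian weight on the whole line is impossible.

Under concavity alone, the restriction on $z_A$ in part (b) cannot be dropped. For the Bernoulli family with its natural parameter, the MLE is infinite with positive probability.
\end{remark}

\begin{remark}[Sharpness of the smoothness condition]
In the set of hypotheses (I), (II), \eqref{eq:third}, the factor $h$ in (II) cannot be replaced by $h^\beta$ with $0<\beta<1$. The family $N(\theta+\theta|\theta|^\beta,1)$ with $\theta_0=0$ satisfies the weakened hypotheses and has $I=1$. But $\P(T\le1)=\P(\mathcal N\le1+n^{-\beta/2})$, so the error is at least $cn^{-\beta/2}$.
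\end{remark}

\begin{remark}[Comparison with earlier results]
By Proposition~\ref{prop:suff}(c), Theorem~\ref{th:main}(a) applies under the hypotheses of \cite[Theorem~7.1]{Pin}. The remainder is then exponentially small, as is also shown in \cite[Section~6]{Pin}. So the weight in \eqref{eq:pin} improves to a Gaussian one with no additional assumption. Further, $(1+z^2/n)^{-n}$ decreases in $n$. Thus part (c) gives $\mathcal E_n(A)\le C_kn^{-1/2}(1+z_A)^{-k}$ for every $k$, all $A$ and all $n\ge n_0(k)$.

Theorem~\ref{th:M} gives the rate $n^{-1/2}$ for Lipschitz scores with three moments, where \cite[Theorem~3.2]{SZ} gives $n^{-1/4}$. It also gives this rate, uniformly over convex sets, for the regression quantiles of Example~\ref{ex}(c). The design there is random and need be neither bounded nor smooth.

On the other hand, \cite{SZ,CYZ} track the dependence on the dimension, and \cite{Por} treats densities and fixed designs. These questions are not addressed here, and we have not determined the best constants $C$ and $c$.
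\end{remark}

\appendix

\section{On conditions (III) and (IV)}\label{append}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Take $\theta_0=0$. Let $r\le\de/2$ and $s\ge1$, and let $Y$ be the mean of $p_\tau(X)/p_0(X)$ over $\tau\in B_{2r}$. If $g_r\ge s$, then $rF\ge1$, and the likelihood ratio is at least $e^{s-1}$ on a ball of radius $1/F$ inside $B_{2r}$. Thus
\begin{equation}\label{eq:bump}
rF\ge1\quad\text{and}\quad e^s\le C(rF)^dY\qquad\text{on }\{g_r\ge s\}.
\end{equation}

(a) By \eqref{eq:bump}, $\ii{g_r\ge s}\le Ce^{-s/d}(rF)^3(1+Y)$. Taking expectations and using \eqref{eq:third} gives (IV).

For (III), let $h$ be any measurable function with $|h|\le F^2$. By (I), \eqref{eq:third} and Fubini's theorem, with $\theta_t:=\theta+t(\tau-\theta)$,
\begin{equation}\label{eq:change}
\E_\tau h-\E_\theta h=\int_0^1\E_{\theta_t}\big[h\,\psi(\theta_t)\big]\cdot(\tau-\theta)\dd t=O(|\tau-\theta|).
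\end{equation}
By (II), $\psi(\tau)\to\psi(\theta)$ in $\P$-probability as $\tau\to\theta$, and hence also in $\P_\theta$-probability. Together with \eqref{eq:change} and dominated convergence, this shows that $\E_\theta\psi(\theta)$ is continuous in $\theta$. Taking $h=1$ in \eqref{eq:change}, we conclude that $\E_\theta\psi(\theta)=0$ on $U$.

Now apply \eqref{eq:change} first to the coordinates of $\psi(\theta)$, and then to the entries of $\psi(\theta)\psi(t\theta)^\top$:
\[
\E\psi(\theta)=-\int_0^1\E_{t\theta}\big[\psi(\theta)\psi(t\theta)^\top\big]\theta\dd t
=-\int_0^1\E\big[\psi(\theta)\psi(t\theta)^\top\big]\theta\dd t+O(|\theta|^2).
\]
The last matrix differs from $I$ by at most $2\E F\om(0,|\theta|)\le C|\theta|$. This proves (III).

(b) Whenever $\E F<\infty$, relations \eqref{eq:bump}, \eqref{eq:holder} and $\E Y=1$ give $\P(g_r\ge s)\le Ce^{-s/(d+1)}$. By taking a weighted geometric mean of two bounds, we see that (IV) follows as soon as
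\begin{equation}\label{eq:q}
\P(g_r\ge1)\le Cr^q\quad\text{for some }q>3.
\end{equation}
If $\E F^q<\infty$, then \eqref{eq:q} holds because $g_r\le rF$.

(c) In \cite{Pin}, $d=1$, the densities have a common support on $U$, and $\ell_x$ is thrice differentiable there. It is further assumed that
\begin{gather*}
\E\ell'(0)=0,\qquad\E\ell'(0)^2=-\E\ell''(0)=I\in(0,\infty),\\
\E\Big(|\ell'(0)|^3+|\ell''(0)|^3+\sup_U|\ell'''|^3\Big)<\infty.
\end{gather*}
Put $\psi:=\ell'$, $L:=\sup_U|\ell''|$ and $F:=1+|\ell'(0)|+\de L$. Then $\E L^3+\E F^3<\infty$. So (I) holds, (II) holds by Example~\ref{ex}(a), and (III) holds by Taylor's formula.

It remains to check \eqref{eq:q} for small $r$. We have $\P(L>r^{-3/2})\le Cr^{9/2}$. If $L\le r^{-3/2}$ and $g_r\ge1$, then $|\ell'(0)|\ge1/(2r)$. In that case, for one of the two values $\tau=\pm r^{3/4}$,
\[
\ell(\tau)-\ell(0)\ge(r^{-1/4}-1)/2.
\]
Since $\E e^{\ell(\tau)-\ell(0)}=1$, this has probability at most $2\exp\{(1-r^{-1/4})/2\}$. Thus \eqref{eq:q} holds with $q=9/2$.
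\end{proof}

\end{document}
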